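\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand*{\RR}{\mathbb{R}}

\begin{document}

\title[Buchdahl's inequality and the cosmological constant]{Buchdahl's inequality\\ and the cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a static spherically symmetric body of mass $M$ and radius $R$ whose density and pressures satisfy $\rho,p\geq0$ and $p+2p_T\leq\Omega\rho$. We determine the supremum of $2M/R$ for every $\Omega>0$ and every cosmological constant with $\Lambda R^2<1$, allowing electric charge when $\Omega\geq1$. For $\Omega=1$ and $\Lambda\geq0$ the uncharged bound is $(8-4\Lambda R^2)/(9-3\Lambda R^2)$, which settles a problem left open by Andr\'easson and B\"ohmer. This bound remains optimal for Vlasov matter.
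\end{abstract}

\maketitle

\section{Introduction}

For a static spherically symmetric metric
\[
 -e^{2\mu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2g_{S^2}
\]
the Einstein--Maxwell equations with cosmological constant $\Lambda$ read
\begin{align}
 e^{-2\lambda}(2r\lambda'-1)+1&=8\pi r^2\rho+q^2/r^2+\Lambda r^2,\label{eq:E1}\\
 e^{-2\lambda}(2r\mu'+1)-1&=8\pi r^2p-q^2/r^2-\Lambda r^2,\label{eq:E2}\\
 r^2e^{-2\lambda}\bigl(\mu''+(\mu'-\lambda')(\mu'+1/r)\bigr)&=8\pi r^2p_T+q^2/r^2-\Lambda r^2.\label{eq:E3}
\end{align}
Here $\rho$ is the energy density, $p$ and $p_T$ are the radial and tangential pressures, and $q(r)$ is the charge inside the sphere of radius $r$. A body of radius $R$ has charge $Q=q(R)$, and its mass $M$ is defined by
\begin{equation}\label{eq:mass}
 e^{-2\lambda(R)}=1-\frac{2M}{R}+\frac{Q^2}{R^2}-\frac{\Lambda R^2}{3}.
\end{equation}
Buchdahl's inequality \cite{Buch} says that $2M/R\leq8/9$ for an uncharged perfect fluid with nonincreasing density and $\Lambda=0$.

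We study the optimal bound on $2M/R$ under the conditions
\begin{equation}\label{eq:energy}
 \rho\geq0,\qquad p\geq0,\qquad p+2p_T\leq\Omega\rho,
\end{equation}
with no isotropy or monotonicity assumption. The last condition holds with $\Omega=1$ for collisionless (Vlasov) matter, and with $\Omega=3$ under the dominant energy condition. The optimal bound limits the surface redshift of a static object and tells how close it can come to being a black hole. We first recall what is known.

For $\Lambda=0$ and $q\equiv0$, Andr\'easson \cite{A08} deduced from \eqref{eq:energy} that
\[
 \frac{2M}{R}\leq1-\frac1{(1+2\Omega)^2},
\]
and showed that thin shells approach equality. For $\Omega=1$ the shells can be made of Vlasov matter \cite{A07}. Karageorgis and Stalker \cite{KS} gave another proof, based on a differential inequality in a phase plane. The optimal bound for charged bodies with $\Omega=1$ and $\Lambda=0$ was found in \cite{A09}.

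For $\Omega=1$, $q\equiv0$ and $0\leq\Lambda R^2\leq1$, Andr\'easson and B\"ohmer \cite{AB} proved that
\begin{equation}\label{eq:AB}
 \frac{2M}R\leq\frac49-\frac{2\Lambda R^2}{3}+\frac49\sqrt{1+3\Lambda R^2}.
\end{equation}
They also found that infinitely thin shells do not saturate \eqref{eq:AB} unless $\Lambda R^2\in\{0,1\}$. The optimal bound was left open; see also the survey \cite{ALR}.

Andr\'easson, B\"ohmer, and Mussa \cite{ABM} extended \eqref{eq:AB} to charged bodies with $0\leq\Lambda R^2+Q^2/R^2\leq1$:
\begin{equation}\label{eq:ABM}
 \frac{2M}R\leq\frac49+\frac{2Q^2}{3R^2}-\frac{2\Lambda R^2}{3}+\frac49\sqrt{1+3\Lambda R^2+3Q^2/R^2}.
\end{equation}
Again sharpness was left open for $\Lambda>0$. Bounds with $\Lambda\neq0$ under other hypotheses, such as Buchdahl's original ones, are discussed in \cite{Bo,BDD}.

Here we find the optimal bound for both signs of $\Lambda$ and all $\Omega>0$. In particular, neither \eqref{eq:AB} nor \eqref{eq:ABM} is sharp when $\Lambda>0$, apart from the degenerate endpoint. The function we estimate is essentially the one used in \cite{KS,AB,ABM}. Instead of bounding it by a constant, we compare it with its value on a reference solution and majorize the difference by an exact derivative. This also shows when a hollow shell is the best configuration and when it pays to put matter inside.

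\section{Results}

Throughout, $\Omega>0$, $R>0$, $\Lambda,Q\in\RR$, and
\[
 Z\coloneqq\Lambda R^2,\qquad Z+Q^2/R^2<1.
\]
An \emph{admissible solution} on $[0,R]$ is one for which $\lambda$, $r\mu'$, $q$ are continuous on $[0,R]$, vanish at $0$, and are locally Lipschitz on $(0,R]$, and for which \eqref{eq:E1}--\eqref{eq:E3} and \eqref{eq:energy} hold almost everywhere. If $\Omega<1$ we also require $q\equiv0$ (and $Q=0$), since the electric field itself then violates the last condition in \eqref{eq:energy}. We use \eqref{eq:E2} to define $p$ at every point of $(0,R]$. A \emph{body} is an admissible solution with $p(R)=0$. The matter is allowed to vanish on parts of $[0,R]$.

Let $B=B(\Omega,\Lambda,R,Q)$ be the supremum of $2M/R$ over all bodies of radius $R$ and charge $Q$. The upper bounds below do not use the condition $p(R)=0$, so they also apply at interior radii. We begin with the setting of \cite{AB,ABM}.

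\begin{theorem}\label{thm:main}
For $\Omega=1$ and $\Lambda\geq0$,
\[
 B=\frac{2Q^2}{3R^2}+\frac{2(2-Z)}{3(3-Z)}\Bigl(1+\sqrt{1+(3-Z)Q^2/R^2}\Bigr).
\]
In particular, every uncharged body satisfies
\begin{equation}\label{eq:main}
 \frac{2M}{R}\leq\frac{8-4\Lambda R^2}{9-3\Lambda R^2},
\end{equation}
and the right-hand side cannot be decreased.
\end{theorem}

To state the general results, put
\begin{align*}
 x_*(W)&\coloneqq\frac{W-\sqrt{W^2-(1+2\Omega)(1-Z-Q^2/R^2)}}{1+2\Omega},\\
 F(W)&\coloneqq1+\frac{Q^2}{R^2}-\frac Z3-x_*(W)^2
\end{align*}
for those $W>0$ for which the root is real. The function $F$ is strictly increasing. To a solution we attach the function
\[
 v\coloneqq e^{-\lambda}(r\mu'+1+\Omega).
\]
For empty Minkowski, de Sitter or anti-de Sitter space it equals
\[
 v_0(r)\coloneqq\frac{1+\Omega-(2+\Omega)\Lambda r^2/3}{\sqrt{1-\Lambda r^2/3}}.
\]

\begin{theorem}\label{thm:hollow}
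If $\Lambda(\Omega-2)\leq0$, then $B=F(v_0(R))$. For $Q=0$ this means that
\[
 B=1-\frac Z3-\frac{(1-Z)^2}{(1+2\Omega)^2(1-Z/3)}.
\]
The supremum is not attained. Along every maximizing sequence of bodies,
\[
 \int_0^r\Bigl(4\pi t^2\rho+\frac{q^2}{2t^2}\Bigr)dt\longrightarrow0\qquad\text{for each }r<R.
\]
\end{theorem}

For $\Omega=1$ the right-hand side of \eqref{eq:ABM} is $F(2)$, whereas $v_0(R)<2$ for $0<Z<1$. Thus Theorem~\ref{thm:main} strictly improves \eqref{eq:AB} and \eqref{eq:ABM} for $\Lambda>0$.

Now let $\Lambda(\Omega-2)>0$. We call a solution \emph{saturated} if $q\equiv0$ and $p+2p_T=\Omega\rho$. The \emph{core} is the saturated solution with a smooth centre and density
\begin{equation}\label{eq:core}
 4\pi(1+\Omega)\rho=\frac{\Omega-2}{1+2\Omega}\,\Lambda-\bigl(e^{-\lambda}\mu'\bigr)^2.
\end{equation}
Let $a_*$ be the supremum of all $a$ such that $\Lambda a^2<1$, the core exists on $[0,a]$, and $\rho,p>0$ on $(0,a]$. For $0<a\leq a_*$, the \emph{core truncated at $a$} is the saturated solution which equals the core on $[0,a]$ and has $\rho=0$ for $r>a$. We denote its function $v$ by $v_a$. The existence of all solutions used in the next statement is part of the assertion.

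\begin{theorem}\label{thm:core}
If $\Lambda(\Omega-2)>0$, then $a_*>0$ and
\[
 B=\begin{cases}
 F(v_R(R))&\text{if }R\leq a_*,\\
 F(v_{a_*}(R))&\text{if }R>a_*,\quad\Omega<1,\\
 F\bigl(\max_{0\leq a\leq a_*}v_a(R)\bigr)&\text{if }R>a_*,\quad\Omega>1.
 \end{cases}
\]
We have $a_*=\infty$ for $\Omega=1$ and $a_*<\infty$ for $\Omega<1$. If $R\leq a_*$, then $B>F(v_0(R))$.
\end{theorem}

So the formula of Theorem~\ref{thm:hollow} holds for all radii if and only if $\Lambda(\Omega-2)\leq0$. In the opposite range the constant is given by ordinary differential equations, and we do not know a closed form. For example, if $\Omega=1$ and $\Lambda<0$, then $B=F(V(R))$, where
\[
 rV'=3V-2\sqrt{3(V^2-1+2\Lambda r^2)},\qquad V(0)=2.
\]
For $\Lambda<0$ there is a second transition, at $\Omega=1$.

\begin{corollary}\label{cor:AdS}
Let $\Lambda<0$ and consider uncharged bodies. If $\Omega<1$, then the mass of every body, of any radius, is at most the mass of the core on $[0,a_*]$, which is itself a body. If $\Omega\geq1$, then $B\geq8/9$ for all $R$, so masses are unbounded.
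\end{corollary}

Finally, \eqref{eq:main} remains optimal for a concrete matter model. For $\Lambda=0$ this is the result of \cite{A07}. Static Vlasov solutions with $\Lambda\neq0$ were first constructed in \cite{AFT15}.

\begin{theorem}\label{thm:Vlasov}
Let $0\leq\Lambda R^2<1$. There are static solutions of the Einstein--Vlasov system with a regular centre, particles of rest mass one, and a compactly supported $C^1$ distribution function vanishing for $r\geq R$, for which $2M/R$ is arbitrarily close to the right-hand side of \eqref{eq:main}.
\end{theorem}

Section~\ref{sec:prelim} contains the construction of shells, the comparison principle, and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:hollow} is proved in Section~\ref{sec:hollow}, Theorem~\ref{thm:core} and Corollary~\ref{cor:AdS} in Section~\ref{sec:core}, and Theorem~\ref{thm:Vlasov} in Section~\ref{sec:Vlasov}.

\section{Preliminaries}\label{sec:prelim}

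\subsection{Basic identities}
A dot denotes $r\,d/dr$. We use the constants
\[
 k=1+\Omega,\qquad\omega=1+2\Omega,\qquad c=\frac{k\omega}2,\qquad\beta=\frac{\Omega-2}{\omega}
\]
and the functions
\begin{gather*}
 z=\Lambda r^2,\qquad\sigma=\sqrt{1-z/3},\qquad s=e^{-\lambda},\qquad\theta=r\mu',\qquad\psi=s\theta,\\
 \varrho=8\pi r^2\rho,\qquad P=8\pi r^2p,\qquad m=\tfrac r2(\sigma^2-s^2).
\end{gather*}
Then $v=\psi+ks$, and \eqref{eq:E1}--\eqref{eq:E3} become
\begin{align}
 2s\dot s&=1-s^2-z-\varrho-q^2/r^2,\label{eq:s}\\
 P&=2sv-\omega s^2-1+z+q^2/r^2,\label{eq:P}\\
 s\dot\psi+\psi^2+s\dot s&=8\pi r^2p_T+q^2/r^2-z.\label{eq:pT}
\end{align}
By \eqref{eq:s}, $2m'=\varrho+q^2/r^2$. Hence for admissible solutions $m$ is nonnegative and nondecreasing, and $s\leq\sigma$. A linear combination of the three equations gives
\begin{equation}\label{eq:v}
 \dot v=G(v,s,z)-\frac1s\Bigl(4\pi r^2(\Omega\rho-p-2p_T)+\frac{(\Omega-1)q^2}{2r^2}\Bigr),
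\end{equation}
where
\[
 G(v,s,z)\coloneqq\omega v-cs-\frac{N(v,z)}s,\qquad N(v,z)\coloneqq v^2-\frac k2+\frac{k+2}2z.
\]
Thus $\dot v\leq G$ for admissible solutions and $\dot v=G$ for saturated ones.

For a saturated solution put $D\coloneqq cs^2-N(v,z)=-s^2\,\partial_sG$. By \eqref{eq:P},
\begin{equation}\label{eq:D}
 D=-\frac k2P-z-\psi v=s^2\bigl(1-\theta(\theta+\Omega-1)\bigr)-1-\frac{k+2}2P.
\end{equation}
For such a solution \eqref{eq:s}, \eqref{eq:P}, and \eqref{eq:v} yield
\begin{gather}
 2s\dot s=2s\psi-P-\varrho,\qquad s\dot v=\omega s\psi+D,\label{eq:sv}\\
 s\dot\psi=-s\psi-\psi^2-z+\tfrac k2\varrho.\label{eq:psi}
\end{gather}
Differentiating $P$, $D$, and $\theta=\psi/s$, and using $\dot\mu=\theta$, we get
\begin{align}
 (re^{\mu}P)^{\textstyle\cdot}&=re^\mu(\Omega-\theta)\varrho,\label{eq:dotP}\\
 (re^{2\mu}D)^{\textstyle\cdot}&=\omega re^{2\mu}\bigl(\beta z-\psi^2-\tfrac k2\varrho\bigr),\label{eq:dotD}\\
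 s^2\dot\theta&=s^2\theta(\Omega-\theta)+D+\tfrac12(k+\theta)(P+\varrho).\label{eq:dottheta}
\end{align}

\subsection{Lower bounds for the best constant}
Let
\[
 \phi(x)\coloneqq\frac12\Bigl(\omega x+\frac{1-Z-Q^2/R^2}{x}\Bigr),\qquad x>0.
\]
This function is strictly convex, and $x_*(W)$ is the smallest solution of $\phi(x)=W$. The next lemma adds a thin shell to a given interior.

\begin{lemma}\label{lem:shell}
Let $(\bar s,\bar v)$ be a saturated admissible solution on $[0,R]$. If $Q\neq0$, assume that $\bar\theta(R)<\Omega$. Then $B\geq F(\bar v(R))$.
\end{lemma}

\begin{proof}
Write $S=\bar s(R)$, $W=\bar v(R)$, $x_*=x_*(W)$. By \eqref{eq:P},
\[
 W=\phi(S)+\frac{\bar P(R)+Q^2/R^2}{2S},
\]
so $x_*$ is defined and $S\geq x_*$. If $S=x_*$, then $Q=0$ and $\bar P(R)=0$. In that case the given solution is a body with $2M/R=F(W)$.

Suppose that $S>x_*$. For $x\in(x_*,S)$ the numbers $d=S-x$ and $\delta=W-\phi(x)$ are positive. Take $x$ so close to $x_*$ that $2\delta<\omega d$ and, if $Q\neq0$, also $\delta<d(\Omega-\bar\theta(R))$.

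Keep the given solution on $[0,Re^{-\varepsilon}]$. For $r=Re^{\varepsilon(\tau-1)}$, $0\leq\tau\leq1$, continue $s$ and $v$ as affine functions of $\tau$ which end at $x$ and $\phi(x)$. Consider
\[
 \Pi(\tau)=2sv-\omega s^2-1+z.
\]
We have $\Pi(0)\geq0$ and $\Pi(1)=-Q^2/R^2$. As $\varepsilon\to0$, uniformly in $\tau$,
\[
 \Pi''(\tau)\to4d\delta-2\omega d^2<0,\qquad\Pi'(0)\to2S\bigl(d(\Omega-\bar\theta(R))-\delta\bigr).
\]
So $\Pi$ is concave for small $\varepsilon$. If $Q=0$, put $q=0$; then $\Pi\geq0$. If $Q\neq0$, then $\Pi'(0)>0$, so $\Pi\geq0$ on some interval $[0,\eta]$ with $0<\eta<1$. Put $q=(Qr/R)\min\{\tau/\eta,1\}$. In both cases concavity gives $P=\Pi+q^2/r^2\geq0$, and $P(R)=0$.

Define $\rho$ and $p_T$ in the layer by \eqref{eq:s} and \eqref{eq:pT}. There $\varepsilon\dot s\to-d$ and $\varepsilon\dot v\to-\delta$, while $s$, $1/s$, $v$, $q$ stay bounded. Hence \eqref{eq:s} and \eqref{eq:v} give $\rho>0$ and $p+2p_T<\Omega\rho$ for small $\varepsilon$. We have built a body of charge $Q$ with $s(R)=x$. Let $x\to x_*$ in \eqref{eq:mass}.
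\end{proof}

\subsection{Method of the proof}
All upper bounds come from the following comparison principle. It reduces the problem to a pointwise inequality, which has to be checked only for those values of $s$ that the constraints allow.

\begin{proposition}\label{prop:compare}
Let $(s,v)$ and $(\bar s,\bar v)$ be admissible solutions on $[0,R]$, the first of charge $Q$ and the second saturated. Suppose that
\begin{equation}\label{eq:hyp}
 (\bar s-s)\bar D\leq b\,(v-\bar v)\qquad\text{on }(0,R]
\end{equation}
for some bounded measurable function $b$ vanishing near $0$. Then $v\leq\bar v$ on $[0,R]$, and $v(R)=\bar v(R)$ only if $s\equiv\bar s$. Moreover, the first solution satisfies $2M/R\leq F(\bar v(R))$.
\end{proposition}

\begin{proof}
Put $w=v-\bar v$ and $A=(v+\bar v)/s-\omega$. Since $N(\bar v,z)=c\bar s^2-\bar D$,
\begin{equation}\label{eq:w}
 \dot w\leq G(v,s,z)-G(\bar v,\bar s,z)=-Aw-\frac{c(s-\bar s)^2}{s}+\frac{(\bar s-s)\bar D}{s\bar s}.
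\end{equation}
Let
\[
 E(r)=\exp\Bigl(-\int_r^R\Bigl(A-\frac b{s\bar s}\Bigr)\frac{dt}t\Bigr).
\]
By \eqref{eq:hyp} and \eqref{eq:w},
\[
 (Ew)^{\textstyle\cdot}\leq-cE(s-\bar s)^2/s.
\]
As $r\to0$ we have $w\to0$ and $A\to2k-\omega=1$, so $Ew\to0$. Integration proves the first two claims. Finally, $P(R)\geq0$ and \eqref{eq:P} give $\phi(s(R))\leq v(R)\leq\bar v(R)$. Thus $s(R)\geq x_*(\bar v(R))$, and we conclude by \eqref{eq:mass}.
\end{proof}

\subsection{Warm-up: the Andr\'easson--B\"ohmer problem}
The simplest reference solution is empty space. It has
\[
 \bar s=\sigma,\qquad\bar v=v_0,\qquad\bar P=0,\qquad\bar\theta=-\frac z{3\sigma^2}=1-\frac1{\sigma^2},
\]
and, by \eqref{eq:D},
\begin{equation}\label{eq:D0}
 \bar D=\frac{(\Omega-2)z}3-\frac{z^2}{9\sigma^2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\Omega=1$ and $\Lambda\geq0$ we have $\bar D\leq0$. Every admissible solution has $s\leq\sigma$, so \eqref{eq:hyp} holds with $b=0$, and $B\leq F(v_0(R))$. Since $\bar\theta\leq0$, Lemma~\ref{lem:shell} gives the reverse inequality. Now $v_0(R)=(2-Z)/\sigma(R)$ and
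\begin{equation}\label{eq:disc}
 v_0^2-3(1-z)=\sigma^{-2}.
\end{equation}
Therefore
\[
 x_*(v_0(R))=\frac{2-Z-\sqrt{1+(3-Z)Q^2/R^2}}{3\sigma(R)},
\]
and substitution into $F$ gives the stated formula.
\end{proof}

\subsection{Auxiliary lemmas}
The first lemma will be used to continue saturated solutions.

\begin{lemma}\label{lem:bounds}
A saturated admissible solution satisfies $\theta>-1/2$ and $(1-z)/5\leq s^2\leq\sigma^2$ at every point where $z<1$ and $\theta<2$.
\end{lemma}

\begin{proof}
By \eqref{eq:P}, $(1+2\theta)s^2=P+1-z\geq1-z>0$. The bound $s\leq\sigma$ was noted above.
\end{proof}

\begin{lemma}\label{lem:zero}
Consider a point $r>0$ of a saturated solution at which $D=0$ and $P\geq0$. Then
\begin{equation}\label{eq:quad}
 \theta(\theta+\Omega-1)<1.
\end{equation}
In particular, $\theta<1$ if $\Omega\geq1$, and $\theta<2-\Omega$ if $\Omega\leq1$. If $\Omega\leq1$ and $\psi>0$, then also $\beta z>\psi^2$.
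\end{lemma}

\begin{proof}
The second formula in \eqref{eq:D} gives \eqref{eq:quad}, and the bounds on $\theta$ follow. The first formula gives $-z\geq\psi v$. If $\Omega\leq1$ and $\psi>0$, then $3k-4\leq k$ and $0<\theta<3-k$. Hence
\[
 \omega(\beta z-\psi^2)\geq(3-k)\psi v-\omega\psi^2=s\psi\bigl(k(3-k)-(3k-4)\theta\bigr)>0.\qedhere
\]
\end{proof}

\section{Bounds given by hollow shells}\label{sec:hollow}

\begin{proof}[Proof of Theorem~\ref{thm:hollow}]
Take empty space as the reference solution. If $\Lambda(\Omega-2)\leq0$, then $\bar D\leq0$ by \eqref{eq:D0}. Also $\bar\theta<\Omega$, because $\bar\theta\leq0$ for $\Lambda\geq0$, while $\bar\theta<1$ and $\Omega\geq2$ for $\Lambda<0$. Proposition~\ref{prop:compare} with $b=0$ and Lemma~\ref{lem:shell} give $B=F(v_0(R))$.

For $Q=0$ the roots of $\phi(x)=v_0(R)$ are $\sigma(R)$ and $(1-Z)/(\omega\sigma(R))$. Since $\phi'(\sigma(R))=\Omega-\bar\theta(R)>0$, the second one is the smaller. This gives the explicit formula. For any $Q$ we then have $x_*(v_0(R))<\sigma(R)$. A body attaining $B$ would have $s(R)=x_*(v_0(R))$ and $v(R)=v_0(R)$. The latter forces $s\equiv\sigma$, a contradiction.

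It remains to consider maximizing sequences. For a body put $u=v_0-v\geq0$. Along a maximizing sequence $v(R)=\phi(s(R))\to v_0(R)$, that is, $u(R)\to0$. Let $L=2\max v_0$, $\sigma_0=\min\sigma$, $\sigma_1=\max\sigma$, all taken over $[0,R]$. Since $A\leq L/s$, inequality \eqref{eq:w} gives
\[
 \dot u\geq\frac{c(\sigma-s)^2-Lu}s.
\]
Put $K=2L/\sigma_0$. Treating $s\geq\sigma_0/2$ and $s<\sigma_0/2$ separately, we find that
\begin{equation}\label{eq:stab}
 \dot u+Ku\geq\frac{c(\sigma-s)^2}{2s}\qquad\text{wherever }u\leq\frac{c\sigma_0^2}{8L}.
\end{equation}
Fix $r_0\in(0,R)$ and suppose that $(R/r_0)^Ku(R)<c\sigma_0^2/(8L)$. The function $r^Ku$ is nondecreasing wherever \eqref{eq:stab} applies. By continuity, starting from $R$, \eqref{eq:stab} applies on all of $[r_0,R]$. On this interval
\[
 \sigma-s=\frac{2m}{r(\sigma+s)}\geq\frac{m(r_0)}{R\sigma_1}.
\]
Multiplying \eqref{eq:stab} by $r^{K-1}$ and integrating, we obtain $m(r_0)^2\leq Cu(R)$, with $C$ independent of the body. The integral in the statement is $m(r)$, so it tends to zero.
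\end{proof}

\section{Bounds given by bodies with a core}\label{sec:core}

Throughout this section $\Lambda(\Omega-2)>0$; note that $\Omega\leq1$ then implies $\Lambda<0$. By \eqref{eq:D0}, empty space has $\bar D>0$ near the centre, so it violates \eqref{eq:hyp} with $b=0$. The natural replacement is a solution with $\bar D\equiv0$. By \eqref{eq:dotD} its density must satisfy $\frac k2\varrho=\beta z-\psi^2$, which is \eqref{eq:core}.

\begin{lemma}\label{lem:core}
The core exists near $0$, and $a_*>0$. On $(0,a_*)$ it satisfies $D=0$ and $\Lambda\psi<0$. If $a_*<\infty$ and $\Lambda a_*^2<1$, then the core extends beyond $a_*$, and these two relations persist at $a_*$. Moreover:
\begin{enumerate}
 \item if $\Omega>1$, $a_*<\infty$, and $\Lambda a_*^2<1$, then $\rho(a_*)=0$;
 \item if $\Omega=1$, then $a_*=\infty$;
 \item if $\Omega<1$, then $a_*<\infty$, $p(a_*)=0$, and $\theta(a_*)>\Omega$.
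\end{enumerate}
\end{lemma}

\begin{proof}
In terms of $X=(1-s^2)/r^2$ and $Y=\psi/r^2$, equations \eqref{eq:s}, \eqref{eq:psi}, and \eqref{eq:core} read
\[
 \dot X+3X=\Lambda+\frac2k(\beta\Lambda-r^2Y^2),\qquad
 \dot Y+3Y=\frac{(\beta-1)\Lambda-2r^2Y^2}{\sqrt{1-r^2X}}.
\]
On bounded functions the inverse of $f\mapsto\dot f+3f$ is $f\mapsto\int_0^1t^2f(tr)\,dt$. On bounded sets, the right-hand sides have Lipschitz constant $O(r^2)$ in $(X,Y)$. The contraction principle therefore gives a unique bounded solution near $0$. It applies equally in a small complex disc, so the solution is analytic and even in $r$.

We have $Y(0)=(\beta-1)\Lambda/3$ and $\beta<1$, so $\Lambda\psi<0$ for small $r>0$. This persists, because $s\dot\psi=(\beta-1)z$ at any zero of $\psi$. Next, $\rho(0)>0$, so $P>0$ for small $r>0$ by \eqref{eq:dotP}. Thus $a_*>0$. Finally, $D\equiv0$ by \eqref{eq:dotD}.

Suppose that $a_*<\infty$ and $\Lambda a_*^2<1$. By Lemmas~\ref{lem:zero} and~\ref{lem:bounds}, $(s,\psi)$ stays in a compact subset of $\{s>0\}$ on $[0,a_*)$. Hence the core extends, and $\rho(a_*)p(a_*)=0$. If $\Omega\geq1$, then $\theta<1\leq\Omega$, and \eqref{eq:dotP} gives $p(a_*)>0$. If $\Omega\leq1$, then the last part of Lemma~\ref{lem:zero} gives $\rho(a_*)>0$. This proves (1) and (2).

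Let $\Omega<1$. If $a_*<\infty$, then $p(a_*)=0$, so by \eqref{eq:dotP} we have $\theta>\Omega$ at some point of $(0,a_*)$. By \eqref{eq:dottheta}, $\dot\theta>0$ whenever $\theta=\Omega$. Hence $\theta(a_*)>\Omega$.

It remains to exclude $a_*=\infty$. For $\theta_1=k/(2\Omega)$,
\[
 \theta_1(\theta_1+\Omega-1)-1=\frac{\omega(1-\Omega)^2}{4\Omega^2}>0.
\]
So \eqref{eq:quad} gives $0<\theta\leq\theta_2$ for a constant $\theta_2<\theta_1$. By \eqref{eq:sv},
\[
 \frac{\dot v}v=\frac{\omega\theta}{k+\theta}\leq\frac{\omega\theta_2}{k+\theta_2}<\frac{\omega\theta_1}{k+\theta_1}=1.
\]
If $a_*=\infty$, it follows that $v=o(r)$ at infinity. But $P\geq0$ and \eqref{eq:P} imply $v^2\geq\omega(1+|\Lambda|r^2)$, a contradiction.
\end{proof}

We prove Theorem~\ref{thm:core} in three cases.

\begin{proof}[Case 1: $R\leq a_*$]
Take the core as the reference solution. Then $\bar D=0$, so \eqref{eq:hyp} holds with $b=0$. If $Q\neq0$, then $\Omega\geq1$, and $\bar\theta<\Omega$ by Lemma~\ref{lem:zero}. Proposition~\ref{prop:compare} and Lemma~\ref{lem:shell} give $B=F(v_R(R))$. Comparing empty space with the core, by the same proposition with $Q=0$, gives $v_0(R)<v_R(R)$.
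\end{proof}

\begin{proof}[Case 2: $R>a_*$ and $\Omega<1$]
Take the core truncated at $a_*$ as the reference solution, and let $M_*$ be the value of its function $m$ at $a_*$. By Lemma~\ref{lem:core} and \eqref{eq:dotP}, for $r\geq a_*$ it is the vacuum solution
\[
 \bar P=0,\qquad\bar s^2=1-\frac{2M_*}r-\frac z3,\qquad\bar s\bar\psi=\frac{M_*}r-\frac z3>0.
\]
It exists for all $r\geq a_*$, because $\bar s^2$ is increasing. By \eqref{eq:dotD} and Lemma~\ref{lem:zero}, the right derivative of $\bar D$ is positive at every zero of $\bar D$ in $[a_*,R]$. Hence $\bar D\geq0$. Now \eqref{eq:dottheta} shows that $(\bar\theta-\Omega)^{\textstyle\cdot}\geq-\bar\theta(\bar\theta-\Omega)$, so $\bar\theta>\Omega$ on $[a_*,R]$.

Here we use the constraint $p\geq0$ in the interior. Fix $r\in[a_*,R]$ and let $\phi_r(x)=\frac12(\omega x+(1-z)/x)$. Then $\phi_r(\bar s)=\bar v$ and $\phi_r'(\bar s)=\Omega-\bar\theta$. For any admissible solution, \eqref{eq:P} and convexity give
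\[
 v\geq\phi_r(s)\geq\bar v+(\bar\theta-\Omega)(\bar s-s).
\]
Thus \eqref{eq:hyp} holds with $b=0$ on $(0,a_*]$ and $b=\bar D/(\bar\theta-\Omega)$ on $(a_*,R]$. Proposition~\ref{prop:compare} and Lemma~\ref{lem:shell} give $B=F(v_{a_*}(R))$.

Since $\phi'(\bar s(R))<0$, we have $\bar s(R)=x_*(\bar v(R))$. Therefore in this case
\begin{equation}\label{eq:Mstar}
 B=2M_*/R.\qedhere
\end{equation}
\end{proof}

In the last case the core cannot be followed beyond $a_*$, since its mass function would decrease. We stop it at an earlier radius $a$ and keep the mass constant from there on. The idea resembles the ironing used for monotonicity constraints in auction theory \cite{My}. A subscript $a$ refers to the core truncated at $a$, and $a=0$ refers to empty space.

\begin{lemma}\label{lem:trunc}
Let $\Omega>1$ and $R>a_*$. For every $a\in[0,a_*]$ the truncated core exists on $[0,R]$, is admissible, and has $\theta_a<1$. For fixed $r$, the numbers $m_a(r)$, $v_a(r)$, $D_a(r)$ depend continuously on $a$. Moreover, $D_a=0$ on $[0,a]$, $D_{a_*}\leq0$, and
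\begin{equation}\label{eq:cross}
 D_a(r_1)>0>D_a(r_2)\quad\Longrightarrow\quad a<r_1<r_2.
\end{equation}
\end{lemma}

\begin{proof}
We drop the subscript when $a$ is fixed. For $r>a$ we have $\varrho=0$, so $P\geq0$ by \eqref{eq:dotP}. The inequality $\Lambda\psi<0$ persists, since $s\dot\psi=-z$ at a zero of $\psi$. The inequality $\theta<1$ persists too, since \eqref{eq:D} and \eqref{eq:dottheta} give $s^2\dot\theta=-1-P/2$ when $\theta=1$. By Lemma~\ref{lem:bounds} the solution exists on $[0,R]$.

We have $m_a(r)=m_{a_*}(\min\{r,a\})$, so $m_a(r)$ and $s_a(r)$ are continuous in $a$. Continuity of $v_a(r)$ at $a>0$ is continuous dependence on initial data. For $r>a$ we have $\dot P=-(1+\theta)P\leq0$, so $0\leq P_a(r)\leq P_a(a)\to0$ as $a\to0$. By \eqref{eq:P}, this gives continuity at $a=0$. Continuity of $D_a(r)$ follows.

To study the sign of $D$, put $\gamma=-\operatorname{sgn}\Lambda$ and $g=\gamma\psi/r>0$. By \eqref{eq:psi},
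\[
 sg'=-2\frac sr\,g-\gamma g^2+|\Lambda|+\gamma(\beta\Lambda-g^2)\mathbf 1_{\{r<a\}}.
\]
By \eqref{eq:sv}, $\dot s\leq\psi<s$, so $(s/r)'<0$. At a zero of $g'$ we therefore have $(sg')'=-2(s/r)'g>0$, with one-sided derivatives at $r=a$. So on each of the intervals $(0,a)$ and $(a,R)$, the function $g'$ can change sign only from negative to positive. Also $g'(0)>0$.

Since $g(a)^2\leq\beta\Lambda$, there is $a'\in[a,R]$ such that $g^2\leq\beta\Lambda$ on $[a,a']$ and $g^2>\beta\Lambda$ on $(a',R]$. If $a=a_*$, then $g(a)^2=\beta\Lambda$ by Lemma~\ref{lem:core}. In that case $g'$ is continuous and positive at $a$, so $a'=a$. By \eqref{eq:dotD}, the function $re^{2\mu}D$ vanishes on $[0,a]$, is nondecreasing on $[a,a']$, and is decreasing on $[a',R]$. This proves the remaining claims.
\end{proof}

\begin{proof}[Case 3: $R>a_*$ and $\Omega>1$]
By Lemma~\ref{lem:trunc} the maximum $W=\max_{0\leq a\leq a_*}v_a(R)$ is attained, and Lemma~\ref{lem:shell} gives $B\geq F(W)$.

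For the upper bound, fix an admissible solution with mass function $m$. We choose the reference solution depending on it. Let
\begin{align*}
 I&=\{a\in[0,a_*]:m(r)\leq m_a(r)\text{ whenever }D_a(r)>0\},\\
 J&=\{a\in[0,a_*]:m(r)\geq m_a(r)\text{ whenever }D_a(r)<0\}.
\end{align*}
Both sets are closed, by continuity in $a$. We have $a_*\in I$ because $D_{a_*}\leq0$, and $0\in J$ because $m_0=0$.

We claim that $I\cup J=[0,a_*]$. If $a\notin I$, there is $r_1$ with $D_a(r_1)>0$ and $m(r_1)>m_a(r_1)$. If $D_a(r_2)<0$, then $a<r_1<r_2$ by \eqref{eq:cross}. Since $m$ is nondecreasing and $m_a$ is constant on $[a,R]$, we get $m(r_2)>m_a(r_2)$. Hence $a\in J$, as claimed.

An interval is connected, so there is $a\in I\cap J$. The sign of $s_a-s$ is that of $m-m_a$, and so $(s_a-s)D_a\leq0$ on $(0,R]$. Proposition~\ref{prop:compare} with $b=0$ gives $2M/R\leq F(v_a(R))\leq F(W)$.
\end{proof}

Together with Lemma~\ref{lem:core}, the three cases prove Theorem~\ref{thm:core}.

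\begin{proof}[Proof of Corollary~\ref{cor:AdS}]
For $\Lambda<0$, an uncharged body extends by vacuum to a body of any larger radius and the same mass. For $\Omega<1$ we may thus assume that $R>a_*$, and then $M\leq M_*$ by \eqref{eq:Mstar}. The core on $[0,a_*]$ is a body by Lemma~\ref{lem:core}.

For $\Omega\geq1$ apply Lemma~\ref{lem:shell} to empty space. Since $\bar\theta<1\leq\Omega$, we have $x_*(v_0(R))=(1-Z)/(\omega\sigma(R))$, as in Section~\ref{sec:hollow}. As $\omega\geq3$ and $Z<0$, this gives $B\geq(8-4Z)/(9-3Z)\geq8/9$.
\end{proof}

\section{Optimality for Vlasov matter}\label{sec:Vlasov}

We recall the standard description of static Vlasov matter; see \cite{ALR,AFT15}. Let $\xi\in\RR$ be the radial momentum, $L\geq0$ the squared angular momentum, and $\nu\geq0$ the rest mass. With $\mathcal E=\sqrt{\nu^2+\xi^2+L/r^2}$, a distribution function $f(r,\xi,L)\geq0$ gives
\[
 (\rho,\,p,\,2p_T)=\frac\pi{r^2}\int_0^\infty\!\!\int_\RR\Bigl(\mathcal E,\,\frac{\xi^2}{\mathcal E},\,\frac L{r^2\mathcal E}\Bigr)f\,d\xi\,dL.
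\]
Thus \eqref{eq:energy} holds with $\Omega=1$, with equality in the last condition if $\nu=0$. If $f$ is, locally in $r$, a $C^1$ function of $e^\mu\mathcal E$ and $L$, then it solves the Vlasov equation. In that case \eqref{eq:E3} follows from \eqref{eq:E1} and \eqref{eq:E2}. Rescaling the momenta and $f$ turns any $\nu>0$ into $\nu=1$ without changing $\rho$, $p$, $p_T$, or the metric.

We follow the known procedure of starting from a vacuum interior and cutting $f$ off after the first shell \cite{A07,AFT17}. In those papers a shell is made thin by moving it towards the centre, which would force $\Lambda R^2\to0$. We keep the radius fixed and increase the amplitude instead.

\begin{proof}[Proof of Theorem~\ref{thm:Vlasov}]
Let $\Omega=1$ and $q\equiv0$. Fix $r_0\in(0,R)$ and a smooth nonzero function $\chi\geq0$ supported in $[1,2]$. Put $y=\mu-\log r$. On $[0,r_0]$ take empty space, normalized by $y(r_0)=0$. For $r\geq r_0$ and $n\geq1$ let
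\[
 f=n\chi(L)\Bigl(1-\frac{e^\mu\mathcal E}{\sqrt L}\Bigr)_+^2
 =n\chi(L)\Bigl(1-e^y\sqrt{1+r^2(\nu^2+\xi^2)/L}\Bigr)_+^2.
\]
This expression vanishes wherever $y\geq0$. In particular, it vanishes for $r<r_0$, where $\dot y<0$. Equations \eqref{eq:E1} and \eqref{eq:E2} form the system
\[
 2s\dot s=1-s^2-z-\varrho,\qquad\dot y=\theta-1,\qquad\theta=\frac{P+1-z-s^2}{2s^2}.
\]
Its right-hand side is $C^1$ in $(r,s,y,\nu)$ for $s>0$.

As long as the solution exists it is admissible. By the proof of Theorem~\ref{thm:main},
\begin{equation}\label{eq:apriori}
 \frac12\Bigl(3s+\frac{1-z}s\Bigr)\leq v\leq v_0.
\end{equation}
So $s$, $1/s$, $v$, $\theta$, and $P$ are bounded, uniformly in $n$ and $\nu$. Hence the solution exists on $[r_0,R]$.

First let $\nu=0$ and $n\to\infty$. The solution is saturated, so $\dot v=G=O(1)$ and $D=O(1)$. Substituting $\xi=\sqrt L\,\zeta/r$ shows that $P=nr^{-2}h(y)$, where $h$ is independent of $n$, vanishes on $[0,\infty)$, and is strictly decreasing on $(-\infty,0]$. On the support of $f$ we have $\zeta^2/(1+\zeta^2)\leq1-e^{2y}$, so
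\begin{equation}\label{eq:ratio}
 P\leq(1-e^{2y})\varrho\qquad\text{where }y<0.
\end{equation}
Since $P$ is bounded, $y\geq-o(1)$ uniformly on $[r_0,R]$.

As $v=s(2+\theta)$, equation \eqref{eq:P} can be written as
\[
 P=v^2\frac{1+2\theta}{(2+\theta)^2}-1+z.
\]
At $v=v_0(r_0)$, $\theta=1$, $r=r_0$ this expression is positive, by \eqref{eq:disc}. Since $\dot v=O(1)$, there is $\eta\in(0,1)$, independent of $n$, such that $r_0e^\eta<R$ and
\[
 P\geq\eta\qquad\text{whenever}\quad|\theta-1|\leq\eta,\quad r_0\leq r\leq r_0e^\eta.
\]
At such points $-o(1)\leq y<0$, so $\varrho\to\infty$ uniformly by \eqref{eq:ratio}. By \eqref{eq:dottheta}, $\dot\theta\geq K_n$ at these points, where $K_n\to\infty$.

Now follow the solution in the time $\log(r/r_0)$. Initially $\theta\leq0$. While $\theta\leq1-\eta$ we have $\dot y\leq-\eta$, so $\theta$ reaches $1-\eta$ within time $o(1)$. It then rises to $1+\eta$ within time $2\eta/K_n$, and cannot fall below this value before time $\eta$. From then on $\dot y\geq\eta$. Consequently $y$ returns to zero at a radius $r_1=r_0+o(1)$, and $y>0$ on $(r_1,r_0e^\eta]$.

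At $r_1$ we have $P=0$ and $\theta>1$, that is, $s<v/3$. So $s(r_1)$ is the smaller root of $3s^2-2vs+1-z=0$. Since $v(r_1)\to v_0(r_0)$, we obtain
\[
 \frac{2m(r_1)}{r_1}\longrightarrow\frac{8-4\Lambda r_0^2}{9-3\Lambda r_0^2}\qquad(n\to\infty).
\]

Fix a large $n$ and a radius $r_2\in(r_1,r_0e^\eta)$. For small $\nu>0$, continuous dependence shows that $y(r_2)>0$ and that $m(r_2)$ is as close as we wish to its value for $\nu=0$, which is $m(r_1)$. Then $f$ vanishes near $r_2$. Redefine $f$ to be zero for $r\geq r_2$ and continue the metric by vacuum. By \eqref{eq:apriori} the continuation exists up to $R$. We obtain a solution with a compactly supported $C^1$ distribution function and mass $M=m(r_2)$. Rescale the rest mass to one. Choosing $r_0$ close to $R$, then $n$ large, and then $\nu$ small, we make $2M/R$ arbitrarily close to the right-hand side of \eqref{eq:main}.
\end{proof}

\end{document}
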